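# Post-Newtonian Evolution of Generic Extreme Mass Ratio Inspirals of a Charged Object around a Kerr-Newman Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the orbit-averaged evolution equations for a charged compact object on an eccentric, inclined orbit around a Kerr-Newman black hole. They are complete through 1.5 post-Newtonian (PN) orders beyond the leading dipole radiation, and they contain every spin-dependent term at 2PN order. No expansion is made in the charges, the eccentricity or the inclination. Spin enters through the orbit, through the recoil of the hole's magnetic moment, and through horizon absorption. We obtain the absorption for arbitrary subextremal spin and charge from a closed-form solution of the coupled linearized Einstein-Maxwell equations. The inclination drifts one PN order earlier than in a neutral inspiral. It grows when only one body is charged and decreases when the two charge-to-mass ratios are close.

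## I. Introduction

The stationary black holes (BHs) of Einstein-Maxwell theory form the Kerr-Newman (KN) family. Ordinary electric charge is soon lost to the surrounding plasma, but a charge under a hidden $U(1)$ field can survive [1]. An extreme mass ratio inspiral (EMRI) is a sensitive probe of such charges, because the compact object (CO) orbits the massive black hole (MBH) many times in the band of LISA or TianQin.

Zi et al. [2] extended the analytic kludge (AK) waveform [3] to a CO and an MBH with charge-to-mass ratios $q$ and $Q$. They included the leading dipole flux [4], the Coulomb rescaling of the gravitational quadrupole flux, and the leading changes in the precession. Their model holds the inclination fixed, and none of its dissipative terms couples charge to spin. It also omits the first corrections to the electromagnetic flux, which have the same order as the quadrupole flux.

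Other work has followed two lines. For nonspinning binaries, the energy flux [5,6] and the instantaneous angular momentum flux [7] are known at relative 1PN order, and the circular-orbit energy flux is known at 2PN order [8]. Related results exist for stars with aligned magnetic dipoles [9]. For a spinning but neutral MBH, the electromagnetic fluxes have been computed numerically on equatorial [10] and generic [11] orbits. We know of no derivation of the spin-dependent radiation reaction when the MBH is charged.

In this work we give that derivation for generic orbits. The new results are the spin-orbit, spin-spin and horizon terms in the inspiral, including the evolution of the Carter constant. We combine them with orbit averages of the 1PN and tail terms, whose unaveraged forms are known [5–9], to obtain a closed system of evolution equations.

The horizon term requires one static response coefficient of the KN BH. The static tidal response has recently been studied using the separability of KN perturbations [12]. The Harrison transformation has also been applied to the Love numbers of charged BHs that are nonrotating or axisymmetrically perturbed [13]. We derive the dissipative dipole coefficient directly, and claim no priority for that coefficient by itself.

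Section II derives the evolution equations, which are collected in Eqs. (35)–(38). Section III gives checks and consequences, and Sec. IV concludes. We use Gaussian units with $G=c=M=1$, where $M$ is the MBH mass. The CO then has mass $\eta=m/M$.

## II. EMRI Waveforms

### A. Equations of motion

Let $a\ge0$ be the dimensionless MBH spin, directed along $\hat{\mathbf z}$. Put $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2r+a^2+Q^2$. In Mino time, $d\lambda=d\tau/\Sigma$, the CO obeys [2,14]

$$
\begin{aligned}
(dr/d\lambda)^2&=R=P^2-\Delta\left[r^2+(L_z-aE)^2+C\right],\\
(d\theta/d\lambda)^2&=C-\left[a^2(1-E^2)+L_z^2/\sin^2\theta\right]\cos^2\theta,\\
dt/d\lambda&=(r^2+a^2)P/\Delta-a(aE\sin^2\theta-L_z),\\
d\phi/d\lambda&=aP/\Delta-aE+L_z/\sin^2\theta,
\end{aligned}\tag{1}
$$

where $P=E(r^2+a^2)-aL_z-qQr$. We define the semi-latus rectum $p$, the eccentricity $e$ and the inclination $\iota$ by

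$$
r=\frac pw,\qquad w=1+e\cos\psi,\qquad L^2=C+L_z^2,\qquad \cos\iota=\frac{L_z}{L}.\tag{2}
$$

We use the abbreviations

$$
\begin{gathered}
\kappa=1-qQ,\qquad \delta=q-Q,\qquad W=\frac{Q^2(1-q^2)}{\kappa},\qquad b=a(1+\kappa),\qquad Y=1-e^2,\\
\hat a=\frac{a}{(\kappa p)^{3/2}},\qquad \sigma=\kappa(1+\kappa)\,\hat a\cos\iota,\qquad \zeta=\frac{a^2}{p^2}.
\end{gathered}\tag{3}
$$

We make the usual adiabatic assumptions. The CO is nonspinning, the orbit is nonresonant, and the rates are computed to first order in $\eta$. The MBH is subextremal, and we assume that it relaxes to a unique stationary state in a slowly varying field, as the numerical evidence for mode stability suggests [15].

We expand at large $p$ with $e<1$, $\iota$, $a$, $q$ and $Q$ fixed and $\kappa>0$. A dissipative term is called $n$PN if it carries $p^{-n}$ relative to the leading dipole term. The sign $\simeq$ means that we drop terms of relative order $p^{-5/2}$ and *spin-independent* terms of relative order $p^{-2}$.

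### B. Fundamental frequencies

Expanding the radial potential gives

$$
\frac R{r^4}\simeq E^2-1+\frac{2(1-qQE)}r-\frac{L^2+\kappa W}{r^2}+\frac{2(L^2-bL_z)}{r^3}+a^2\left[\frac{E^2-1}{r^2}+\frac{2\kappa}{r^3}-\frac C{r^4}\right].\tag{4}
$$

It vanishes at $w=1\pm e$, so we write it as $(\kappa/p)(2w-w^2-Y)\,G(w)$. Matching powers of $w$ yields

$$
\begin{aligned}
G&\simeq1-\frac{(1+\kappa)Y+4w}{2p}+(\sigma-\zeta\cos^2\iota)(Y+2w)+\zeta w^2\sin^2\iota,\\
E&\simeq1-\frac{\kappa Y}{2p}+\frac{\kappa(2+\kappa)Y^2}{8p^2}-\frac{\kappa Y^2}{2p}(\sigma-\zeta\cos^2\iota),\\
L^2&\simeq\kappa p\left[1+\frac{8-2W-(1+\kappa)Y}{2p}-(4-Y)\sigma+(4-2Y)\zeta\cos^2\iota\right].
\end{aligned}\tag{5}
$$

Since $2w-w^2-Y=e^2\sin^2\psi$, Eq. (1) becomes

$$
\frac{d\psi}{d\lambda}=\sqrt{\kappa pG},\qquad \frac{dt}{d\lambda}\simeq r^2\left[1+\frac{(1+\kappa)w-\kappa Y/2}{p}+\zeta w^2\cos^2\theta\right].\tag{6}
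$$

The radial and polar phases average independently in Mino time [16]. An overbar denotes the polar average, so $\overline{\cos^2\theta}=\frac12\sin^2\iota$ at leading order. If the leading term of a quantity $X$ does not depend on the polar phase, its time average is

$$
\langle X\rangle\simeq Y^{3/2}\int_0^{2\pi}\frac{d\psi}{2\pi w^2}\left[1+\left(\frac{2+\kappa}p-\sigma+\zeta\cos^2\iota\right)(w-Y)\right]\overline X.\tag{7}
$$

For other $X$, Eq. (7) holds at leading order, which is all we need. We write $w_k$ for the mean of $w^k$ over $\psi$:

$$
w_1=1,\qquad w_2=1+\tfrac12e^2,\qquad w_3=1+\tfrac32e^2,\qquad w_4=1+3e^2+\tfrac38e^4 .
$$

To first order in $a$, the CO moves in a plane with unit normal $\mathbf l$ and inclination $\iota$. Its angle $\chi$ from the node obeys $d\chi/d\lambda=L$, and the node advances at the rate $\dot\alpha=b/r^3$. The three AK frequencies follow from Eq. (6):

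$$
\begin{aligned}
\Omega_r&\simeq\sqrt\kappa\left(\frac Yp\right)^{3/2}\left[1-\frac{3(3+\kappa)Y}{4p}+\frac32Y(\sigma-\zeta\cos^2\iota)\right],\\
\Omega_\theta-\Omega_r&=\Omega_r\left[\frac{6-W}{2p}-3\sigma+O(p^{-2})\right],\qquad
\Omega_\phi-\Omega_\theta=\frac{bY^{3/2}}{p^3}+O(p^{-7/2}).
\end{aligned}\tag{8}
$$

Their leading terms agree with Ref. [2].

### C. Fluxes

#### 1. Dipole moment

Define

$$
\mathbf x=\left(\sqrt{r^2+a^2}\,\sin\theta\cos\phi,\ \sqrt{r^2+a^2}\,\sin\theta\sin\phi,\ r\cos\theta\right),
$$

and let $\mathbf n=\mathbf x/|\mathbf x|$ and $\mathbf v=\dot{\mathbf x}$. In harmonic coordinates the CO is at $\mathbf y_1\simeq\mathbf x-\mathbf n$. The MBH position $\mathbf y_2$ is fixed by the center-of-mass integral. With its 1PN term [6] and its spin term in the covariant spin condition [17], this gives

$$
\mathbf y_2\simeq-\eta\left(1+\frac{v^2}2-\frac\kappa{2r}\right)\mathbf y_1+\eta a\,\mathbf v\times\hat{\mathbf z}.\tag{9}
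$$

Although $\mathbf y_2=O(\eta)$, the MBH charge is $O(1)$, so both bodies radiate at the same order.

The radiating electric dipole of a conserved source $(\rho,\mathbf J)$ is [8,9,18]

$$
\mathbf d\simeq\int\rho\,\mathbf y\,d^3y+\frac1{10}\frac d{dt}\int\left[2y^2\mathbf J-(\mathbf y\cdot\mathbf J)\mathbf y\right]d^3y.\tag{10}
$$

It receives three contributions.

(i) The point charges give $q\eta\,\mathbf y_1+Q\mathbf y_2$ in the first integral. In the second integral the Kepler equations give

$$
\frac d{dt}\left[2r^2\mathbf v-(\mathbf x\cdot\mathbf v)\mathbf x\right]=4(E-1)\mathbf x-3\mathbf A,
$$

where $\mathbf A=v^2\mathbf x-(\mathbf x\cdot\mathbf v)\mathbf v-\kappa\mathbf n$ is the Runge-Lenz vector. It is constant at this order and does not radiate.

(ii) The Newtonian potential $U$ acts as a permittivity $1+2U$, and so adds $(2\pi)^{-1}\int U\mathbf E\,d^3y$. A mass $m_A$ and a charge $q_B$ contribute $-m_Aq_B(\mathbf y_B-\mathbf y_A)/r$ to this expression. The two pairs sum to $-\eta\delta\,\mathbf n$.

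(iii) The MBH carries the magnetic moment $\boldsymbol\mu=Qa\hat{\mathbf z}$ with velocity $\dot{\mathbf y}_2=-\eta\mathbf v$. The first integral gives $\dot{\mathbf y}_2\times\boldsymbol\mu$. The magnetization current in the second gives $-\frac12\dot{\mathbf y}_2\times\boldsymbol\mu$.

Adding these and using Eq. (9), we find $\mathbf d=\eta\mathbf D$ with

$$
\mathbf D\simeq\left[\delta+\left(\frac{2q}5-Q\right)(E-1)\right]\mathbf x-\left(2\delta+\frac{\kappa Q}2\right)\mathbf n+\frac{aQ}2\,\mathbf v\times\hat{\mathbf z}.\tag{11}
$$

No other spin term enters. By time reversal, a term linear in $a$ must contain a velocity, so the candidates have relative sizes $av/r$ and $a^2/r^2$. The linear theory gives only the terms above, and a field nonlinearity costs a further factor $1/r$.

#### 2. Dipole radiation reaction

The secular evolution is driven by the half-retarded minus half-advanced field. Each multipole of this field acts back through the moment that sources it [16,18,19]. For the dipole, the specific Lagrangian gains the term $\mathbf D\cdot\mathbf E_{\rm rr}$, where $\mathbf E_{\rm rr}=\frac23\eta\dddot{\mathbf D}$ is held fixed in the variation. In particular, $\langle\dot E\rangle=-\frac23\eta\langle|\ddot{\mathbf D}|^2\rangle$.

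We obtain $\dot L$ and $\dot\iota$ from this local reaction, as Refs. [20,21] did for neutral inspirals. We normalize the rates as

$$
\langle\dot E\rangle=-\frac{K\kappa}pF_E,\qquad \langle\dot L\rangle=-KLF_L,\qquad \langle\dot\iota\rangle=K\sin\iota\,F_\iota,\qquad K=\frac{2\eta\kappa Y^{3/2}}{3p^3}.\tag{12}
$$

To our accuracy the corrections below add linearly.

**(a) The term $\delta\,\mathbf x$, through first order in $a$.** The force is $\frac23\eta\delta^2\dddot{\mathbf x}$. Up to a total derivative, it exerts the torque $-\frac23\eta\delta^2\,\mathbf v\times\ddot{\mathbf x}$ on the angular momentum $L\mathbf l$.

Let $j=r^2(\dot\chi+\dot\alpha\cos\iota)$. We use Eq. (6), and obtain $\ddot r$ by differentiating $\dot r^2=R/(dt/d\lambda)^2$. The radial and tangential accelerations follow:

$$
\begin{aligned}
j&=L\left[1+\frac{\kappa Y/2-(1+\kappa)w}p+\sigma w\right],\\
\ddot x_n&=\ddot r-\frac{j^2}{r^3}=-\frac\kappa{r^2}\left[1+\frac{\frac32(1+\kappa)Y-(W+4+4\kappa)w+(4+\kappa)w^2}p-\sigma w^2\right],\\
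\ddot x_\chi&=\frac1r\frac{dj}{dt}=\frac{L\dot r}{r^3}(1+\kappa-p\sigma).
\end{aligned}\tag{13}
$$

To this order $|\ddot{\mathbf x}|^2=\ddot x_n^2$, and

$$
\mathbf l\cdot(\mathbf v\times\ddot{\mathbf x})=\frac{\kappa L}{r^3}\left[1+\frac{(\kappa+\frac12)Y-(3+3\kappa+W)w+3w^2}p+\sigma(Y-w)\right].\tag{14}
$$

The precession of the plane produces the normal components

$$
v_l=-\frac{b\sin\iota}{r^2}\cos\chi,\qquad \ddot x_l=\frac{b\sin\iota}{r^3}\left(\dot r\cos\chi+\frac{2L}r\sin\chi\right).
$$

The rate $L\,d(\cos\iota)/dt$ is the scalar product of the torque with $\hat{\mathbf z}-\mathbf l\cos\iota$. We therefore need

$$
\overline{(\hat{\mathbf z}-\mathbf l\cos\iota)\cdot(\mathbf v\times\ddot{\mathbf x})}=\frac{b\sin^2\iota}{2r^3}\left(\frac\kappa r-\dot r^2+\frac{2L^2}{r^2}\right).\tag{15}
$$

Averaging with Eq. (7) gives

$$
\begin{aligned}
F_E^{(a)}&=\delta^2\left[w_2+\frac{(1+2\kappa)Yw_2-(2W+6+7\kappa)w_3+(8+2\kappa)w_4}p+\sigma(Yw_2-w_3-2w_4)\right],\\
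F_L^{(a)}&=\delta^2\left[1+\frac{3w_3-\frac32Y-(1+2\kappa+W)w_2}p-3\sigma e^2\right],\\
F_\iota^{(a)}&=\tfrac32\kappa(1+\kappa)\,\delta^2\hat a\,(1+e^2).
\end{aligned}\tag{16}
$$

**(b) The term $\delta\,\mathbf x$, at order $a^2$.** At this order Eq. (1) describes Newtonian motion in the potential $-\kappa r/\Sigma$. With $\mathbf h=\mathbf x\times\mathbf v$, its third integral is [21,22]

$$
L^2=h^2-a^2\dot z^2+\frac{2\kappa a^2\cos^2\theta}r.
$$

We apply the force, integrate by parts, and use $|\dot{\mathbf h}|^2=O(a^4)$. This gives

$$
\langle L\dot L\rangle=-\tfrac23\eta\delta^2\left\langle\mathbf h\cdot(\mathbf v\times\ddot{\mathbf x})-a^2\ddot z^2\right\rangle,\qquad
\langle\dot L_z\rangle=-\tfrac23\eta\delta^2\left\langle\hat{\mathbf z}\cdot(\mathbf v\times\ddot{\mathbf x})\right\rangle.\tag{17}
$$

The gradient of the potential yields

$$
\begin{aligned}
|\ddot{\mathbf x}|^2&=\frac{\kappa^2}{r^4}\left[1+\zeta w^2(1-7\cos^2\theta)\right],\\
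\hat{\mathbf z}\cdot(\mathbf v\times\ddot{\mathbf x})&=\frac{\kappa L_z}{r^3}\left(1-6\zeta w^2\cos^2\theta\right),\\
\mathbf h\cdot(\mathbf v\times\ddot{\mathbf x})&=\frac{\kappa h^2}{r^3}\left(1-3\zeta w^2\cos^2\theta\right)+\frac{\dot r}{2r}\frac{dh^2}{dt}.
\end{aligned}\tag{18}
$$

The polar average $\overline{h^2}=L^2+a^2(E-1)\sin^2\iota$ is constant, so the last term averages to zero. Equation (7) then gives

$$
\begin{aligned}
F_E^{(b)}&=\delta^2\zeta\left[(w_3-Yw_2)\cos^2\iota+\left(1-\tfrac72\sin^2\iota\right)w_4\right],\\
F_L^{(b)}&=\delta^2\zeta\left[(w_2-Y)\cos^2\iota-\tfrac12(3w_3+w_2+Y)\sin^2\iota\right],\\
F_\iota^{(b)}&=-\tfrac12\delta^2\zeta\,(1+5e^2)\cos\iota .
\end{aligned}\tag{19}
$$

**(c) The 1PN terms of Eq. (11).** On a Kepler orbit, $\ddot{\mathbf x}\cdot\ddot{\mathbf n}=\kappa L^2/r^6$ and $\dot{\mathbf n}\times\ddot{\mathbf x}=\kappa L\,\mathbf l/r^4$. The cross terms in $\langle|\ddot{\mathbf D}|^2\rangle$ and $\langle\dot{\mathbf D}\times\ddot{\mathbf D}\rangle$ are therefore

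$$
\begin{aligned}
F_E^{(c)}&=-\frac\delta p\left[\kappa\left(\tfrac25q-Q\right)Yw_2+(4\delta+\kappa Q)w_4\right],\\
F_L^{(c)}&=-\frac\delta p\left[\kappa\left(\tfrac25q-Q\right)Y+(4\delta+\kappa Q)w_2\right].
\end{aligned}\tag{20}
$$

By spherical symmetry, spin-independent terms do not contribute to $F_\iota$.

**(d) The spin term of Eq. (11).** The coupling $\mathbf D\cdot\mathbf E_{\rm rr}$ exerts the torque

$$
\mathbf T=\delta\,\mathbf x\times\mathbf E_{\rm rr}+\tfrac12aQ\,\mathbf v\times(\hat{\mathbf z}\times\mathbf E_{\rm rr}).
$$

After integration by parts, its part proportional to $aQ\delta$ is $-\frac23\eta aQ\delta\;\ddot{\mathbf x}\times(\hat{\mathbf z}\times\ddot{\mathbf x})$. The corresponding part of $|\ddot{\mathbf D}|^2$ is $aQ\delta\,\hat{\mathbf z}\cdot(\ddot{\mathbf x}\times\dddot{\mathbf x})$. Hence

$$
\langle\dot E\rangle=\frac23\eta a\Lambda\left\langle\frac{L_z}{r^6}\right\rangle,\qquad
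\langle\mathbf T\rangle=\frac23\eta a\Lambda\left\langle\frac{\hat{\mathbf z}-\mathbf n\cos\theta}{r^4}\right\rangle,\tag{21}
$$

with $\Lambda=-\kappa^2Q\delta$. For any value of $\Lambda$, these rates give

$$
F_E^{(d)}=-\hat a\Lambda w_4\cos\iota,\qquad F_L^{(d)}=-\hat a\Lambda w_2\cos\iota,\qquad F_\iota^{(d)}=-\tfrac12\hat a\Lambda w_2.\tag{22}
$$

#### 3. Quadrupoles and tail

The electric quadrupole is $q$ times the mass quadrupole. Their flux coefficients are $1/20$ and $1/5$ [18], so the Peters-Mathews rates [23] are multiplied by $1+q^2/4$:

$$
F_E^{(e)}=\frac{12\kappa(4+q^2)}{5p}\left(1+\frac{73}{24}e^2+\frac{37}{96}e^4\right),\qquad
F_L^{(e)}=\frac{12\kappa(4+q^2)}{5p}\left(1+\frac78e^2\right).\tag{23}
$$

Octupoles and current-type quadrupoles start at 2PN order, where they do not depend on spin. Spin first affects them, and Eq. (23), at 2.5PN order. The magnetic dipole is conserved at Newtonian order and radiates only at 3PN order.

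Scattering off the mass monopole multiplies the flux in a harmonic of frequency $\omega$ by the tail factor $1+2\pi|\omega|$ [8,9,24]. The recoil of the total charge in the field $\mathbf E_{\rm rr}$ only shifts the phase of each harmonic at this order.

In units of the semi-major axis, the $n$th harmonic of a Kepler orbit has amplitudes $2J_n'/n$ and $2\sqrt Y J_n/(ne)$ along the two axes. The Bessel functions have argument $ne$. Weighting each harmonic by $2\pi n\Omega_r$ gives

$$
F_{E,L}^{(f)}=\frac{2\pi\sqrt\kappa\,\delta^2}{p^{3/2}}\,\varphi_{E,L},\tag{24}
$$

where

$$
\begin{aligned}
\varphi_E&=2Y^4\sum_{n\ge1}n^3\left(J_n'^2+\frac Y{e^2}J_n^2\right)=1+3e^2+\frac{13}{32}e^4+\dots,\\
\varphi_L&=\frac{4Y^3}e\sum_{n\ge1}n^2J_nJ_n'=1+\frac12e^2-\frac1{32}e^4+\dots
\end{aligned}\tag{25}
$$

The same sums occur for scalar dipole tails [25].

### D. Horizon absorption

The CO applies the slowly varying field $\mathbf E=-q\eta\,\mathbf n/r^2$ to the MBH. A rotating BH responds dissipatively even to a static field. When $Q\neq0$, the field also accelerates the hole and perturbs its metric at first order, so a test-field calculation is not enough.

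#### 1. Stationary solution

We write a stationary metric as $ds^2=-f(dt+\varpi)^2+\gamma/f$ and use the homogeneous Ernst potentials $Z=(u,Z_Q,Z_M)$ [26]. In this subsection an asterisk denotes complex conjugation. Define

$$
(Z|Z')=u^*u'+Z_Q^*Z_Q'-Z_M^*Z_M',\qquad N=(Z|Z),\qquad B=(Z|dZ),
$$

$$
\varrho=u+Z_M,\qquad f=\frac N{|\varrho|^2},\qquad \Psi=\frac{Z_Q}\varrho,\qquad \Gamma=\frac BN-\frac{d\varrho}\varrho .
$$

The Einstein-Maxwell equations hold if

$$
N\nabla^2Z=2B\cdot\nabla Z,\qquad R_{ij}(\gamma)=\frac2{N^2}\,{\rm Re}\left[B_iB_j^*-N(\partial_iZ|\partial_jZ)\right].\tag{26}
$$

With $\star$ the Hodge dual of $\gamma$, the remaining fields follow from

$$
d\varpi=\frac2f\star{\rm Im}\,\Gamma,\qquad F=(dt+\varpi)\wedge d\,{\rm Re}\,\Psi-\frac1f\star d\,{\rm Im}\,\Psi.\tag{27}
$$

Let $\tilde\phi=\phi-\int_r^\infty a\,dr/\Delta$ be the ingoing azimuth, and put $\vartheta=dr-a\sin^2\theta\,d\tilde\phi$. The KN solution is

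$$
Z=(r-1-ia\cos\theta,\;Q,\;1),\qquad N=\Delta-a^2\sin^2\theta,\qquad \gamma=\vartheta^2+N(d\theta^2+\sin^2\theta\,d\tilde\phi^2).
$$

We perturb it by $Z\to Z+(0,\varepsilon,Q\varepsilon)$. This is the image of a Maxwell test field on Kerr under the Harrison transformation [26]. At first order it leaves $N$, $B$ and $(\partial_iZ|\partial_jZ)$ unchanged. Thus $\gamma$ need not change, and Eq. (26) reduces to the single equation

$$
\left[\partial_r\Delta\partial_r+2a\partial_r\partial_{\tilde\phi}+\nabla^2_{S^2}\right]\varepsilon=\frac{2u^*}N\left[\Delta\partial_r+a\partial_{\tilde\phi}+ia\sin\theta\,\partial_\theta\right]\varepsilon.\tag{28}
$$

It has the solutions

$$
\varepsilon_\pm=\left[(r-1\pm ia)\,u-1+Q^2\right]\sin\theta\,e^{\pm i\tilde\phi}.\tag{29}
$$

Indeed, substitution shows that both sides of Eq. (28) equal $4u^*(r-1\pm ia)\sin\theta\,e^{\pm i\tilde\phi}$.

Take $\varepsilon=-\frac12E_0(\varepsilon_++\varepsilon_-)$. At large $r$ the perturbations of $\Psi$ and $f$ approach $-E_0x$ and $2QE_0x$. The solution therefore describes a hole in a uniform transverse field $E_0$, seen in the frame that shares its acceleration $QE_0$. The Kerr case is known [27].

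We next verify regularity at the future horizon and at the ergosurface $N=0$. Let $\eth=\partial_\theta-i(\partial_{\tilde\phi}+a\sin^2\theta\,\partial_r)/\sin\theta$. Then

$$
\eth u=0,\qquad \eth\varepsilon_\pm=N(\cos\theta\pm1)e^{\pm i\tilde\phi}.
$$

For any function $g$, the form of $\gamma$ gives

$$
\star dg=-i\vartheta\wedge dg+N\beta_g,\qquad
\beta_g=\partial_rg\,\sin\theta\,d\theta\wedge d\tilde\phi+\frac{i\,\eth g}N\,\vartheta\wedge(d\theta+i\sin\theta\,d\tilde\phi).
$$

The two-form $\beta_g$ is thus smooth for $g=u,\varrho,\Psi$. With $k=dt+\varpi+\vartheta/f$, all poles cancel in the metric and in Eq. (27):

$$
\begin{gathered}
ds^2=-fk^2+2k\vartheta+|\varrho|^2(d\theta^2+\sin^2\theta\,d\tilde\phi^2),\\
dk=-2\,{\rm Im}(\varrho^*\beta_\varrho),\qquad F=k\wedge d\,{\rm Re}\,\Psi-|\varrho|^2\,{\rm Im}\,\beta_\Psi .
\end{gathered}\tag{30}
$$

The perturbation of $dk$ is closed by the field equations. It has azimuthal numbers $\pm1$, so it is exact, and the perturbation of $k$ can be chosen smooth. The solution is therefore regular.

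#### 2. Torque and reaction force

The surface $r=r_+$ remains null, because $g^{rr}=\Delta/|\varrho|^2$. Its generator $\ell$ acts on stationary functions as $\Omega_H\partial_{\tilde\phi}$, where $\Omega_H=a/(r_+^2+a^2)$. The Killing vector $\xi=\partial_t$ is tangent to it, with squared norm $-f=a^2\sin^2\theta/|\varrho|^2$.

The one-forms $d\Psi$ and $2f\Gamma$ are the contractions of $\xi$ with the self-dual two-forms built from $F$ and $d\xi$. The horizon electric field and the complex shear therefore have moduli $|E_H|=|\ell\cdot d\Psi|/\sqrt{-f}$ and $|s_H|=|\ell\cdot\Gamma|$. Using $\Delta(r_+)=0$, we obtain

$$
|E_H|^2+|s_H|^2=\Omega_H^2|\partial_{\tilde\phi}\varepsilon|^2\,\frac{|\varrho-Q^2|^2+Q^2a^2\sin^2\theta}{a^2\sin^2\theta\,|\varrho|^2}=\frac{(1-Q^2)\,\Omega_H^2|\partial_{\tilde\phi}\varepsilon|^2}{a^2\sin^2\theta}.\tag{31}
$$

On the horizon $|\varepsilon_\pm|^2=a^2(1-Q^2)\sin^2\theta\,(1\mp\cos\theta)^2$. The azimuthal average of Eq. (31) is then $\frac12\Omega_H^2E_0^2(1-Q^2)^2(1+\cos^2\theta)$.

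The horizon area grows according to $g_H\dot A=2\oint(|E_H|^2+|s_H|^2)\,dA$, where $g_H$ is the surface gravity and $A=4\pi(r_+^2+a^2)$ [28]. A stationary field does no work on the hole. The first law then gives the rate of change of its spin,

$$
\dot S=-\frac{g_H\dot A}{8\pi\Omega_H}=-\frac23a(1-Q^2)^2E_0^2.\tag{32}
$$

Seen from afar, this torque is $\mathbf d_H\times\mathbf E$, where $\mathbf d_H$ is the dipole induced about the center of mass of the hole. A symmetric polarizability is conservative and causes no secular drift. Axisymmetry fixes the form of the antisymmetric part, and Eq. (32) fixes its size:

$$
\mathbf d_H=\frac23a(1-Q^2)^2\,\hat{\mathbf z}\times\mathbf E.\tag{33}
$$

This dipole exerts the specific force $\frac23\eta aq^2(1-Q^2)^2\,\hat{\mathbf z}\times\mathbf n/r^5$ on the CO. Its power and torque have exactly the form of Eq. (21). We can thus include absorption by using in Eq. (22) the total

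$$
\Lambda=q^2(1-Q^2)^2-\kappa^2Q\delta.\tag{34}
$$

The magnetic field of the CO is smaller by a factor $v$, and parity forbids it to mix with $\mathbf E$. Tidal fields and finite-frequency effects are suppressed by at least $1/p$. Further horizon terms therefore start at 2.5PN order.

### E. Evolution equations

Let $F_E$, $F_L$ and $F_\iota$ be the sums of the contributions (a)–(f). Write $\dot p=-2KpF_p$ and $d(Y/p)/dt=2KF_y/p$. We differentiate Eq. (5), using the leading rates $\dot p=-2Kp\delta^2$ and $\dot Y=3K\delta^2e^2$ in the correction terms. This gives

$$
\begin{aligned}
F_p&\simeq F_L+\delta^2\left[\frac{14-2\kappa-4W-(1+\kappa)e^2}{4p}-\frac92\sigma+(4+e^2)\zeta\cos^2\iota\right],\\
F_y&\simeq F_E+\delta^2Y\left[\frac{(2+\kappa)w_2}{2p}-\frac{5+e^2}2\sigma+3\zeta\cos^2\iota\right].
\end{aligned}
$$

With $F_e=(F_y-YF_p)/e^2$, the evolution equations are

$$
\boxed{\ \dot p=-2Kp\,F_p,\qquad \dot e=-Ke\,F_e,\qquad \dot\iota=K\sin\iota\,F_\iota,\qquad K=\frac{2\eta\kappa Y^{3/2}}{3p^3}\ }\tag{35}
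$$

where

$$
\begin{aligned}
F_p\simeq{}&\delta^2+\frac{\delta^2}p\left[\frac{13}4e^2-\frac{5\kappa}4(2+e^2)-\frac W2(4+e^2)\right]-\frac{\kappa\delta}p\left(\frac25qY+\frac32Qe^2\right)\\
&+\frac{12\kappa(4+q^2)}{5p}\left(1+\frac78e^2\right)+\frac{2\pi\sqrt\kappa\,\delta^2}{p^{3/2}}\varphi_L\\
&-\hat a\cos\iota\left[\kappa(1+\kappa)\delta^2\left(\frac92+3e^2\right)+\Lambda\left(1+\frac{e^2}2\right)\right]\\
&+\zeta\delta^2\left[4+\frac52e^2-\frac{13+9e^2}2\sin^2\iota\right],
\end{aligned}\tag{36}
$$

$$
\begin{aligned}
F_e\simeq{}&\frac32\delta^2+\frac{\delta^2}p\left[\frac{15e^2-5}4-\frac{7\kappa}4(4+e^2)-\frac W2(9+e^2)\right]-\frac{\kappa\delta}p\left[\frac35qY+Q\left(2+\frac{19}8e^2\right)\right]\\
&+\frac{\kappa(4+q^2)(304+121e^2)}{40p}+\frac{2\pi\sqrt\kappa\,\delta^2}{p^{3/2}}\,\frac{\varphi_E-Y\varphi_L}{e^2}\\
&-\hat a\cos\iota\left[\frac{15}4\kappa(1+\kappa)\delta^2(2+e^2)+\frac78\Lambda(4+e^2)\right]\\
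&+\zeta\delta^2\left[\frac72+\frac{27}8e^2-\left(\frac{23}2+\frac{101}{16}e^2\right)\sin^2\iota\right],
\end{aligned}\tag{37}
$$

$$
F_\iota=\frac{\hat a}2\left[3\kappa(1+\kappa)\delta^2(1+e^2)-\Lambda\left(1+\frac{e^2}2\right)\right]-\frac{\zeta\delta^2}2(1+5e^2)\cos\iota+O(p^{-5/2}).\tag{38}
$$

The symbols are defined in Eqs. (3), (25) and (34).

Equation (38) is complete through 2PN order. At that order Eqs. (36) and (37) lack only a spin-independent term. For $e=0$ this term is fixed by the test-mass limit of the flux in Ref. [8]. That flux and our result together determine the full 2PN evolution of inclined circular orbits.

The AK waveform follows by integrating the frequencies (8) along the solution of Eq. (35). The phases enter the Peters-Mathews harmonics as in Ref. [3], with the amplitude $\eta(\kappa\Omega_r)^{2/3}$ divided by the distance. The higher-order neutral rates of Ref. [29] use the same $p$, $e$ and $\iota$, and can be added directly.

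## III. Results

### A. Consistency checks

*Known limits.* The leading terms of Eq. (35) reproduce the dipole rates of Refs. [2,4]. Setting $q=Q=0$ gives the equations of Peters [23]. For $Q=0$, Eq. (32) is the known Kerr torque [27].

*Circular orbits remain circular.* This requires $F_y=F_p$ at $e=0$, although $F_E$ and $F_L$ were computed separately. The equality holds at each order. For example, the $a^2$ term of both is $\zeta\delta^2(4-\frac{13}2\sin^2\iota)$.

*Flat spacetime.* Let $Q\to0$ and $\kappa\to\infty$ at fixed $\kappa/p$, so that $W\to-\kappa$. Through 1PN order, Eqs. (16), (20) and (23) give

$$
\frac{F_E}{q^2}=w_2+\frac\kappa p\left(1+5e^2+\frac78e^4\right),\qquad \frac{F_L}{q^2}=1+\frac\kappa p(1+2e^2).
$$

In a fixed Coulomb field, the Lorentz-Dirac force removes energy at the rate $\frac23\eta q^2\kappa^2r^{-4}(1+L^2/r^2)$. It removes angular momentum at the rate $\frac23\eta q^2L(\kappa r^{-3}+\kappa^2r^{-4})$, to this order and up to total derivatives. Averaging these rates with Eq. (7) reproduces both expressions without a multipole expansion.

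*Induced dipole.* Equation (33) can also be read off at infinity. Reversing the sign of $a$ in $\tilde\phi$ and in $r-1\pm ia$ turns Eq. (29) into the solution regular on the past horizon. Half the difference between the two solutions is the dissipative response. At large $r$ it is

$$
\pm\frac{2i}{3r}\,a(1-Q^2)\sin\theta\,e^{\pm i\phi}.
$$

This represents an electric dipole $\mathbf d_0=\frac23a(1-Q^2)\,\hat{\mathbf z}\times\mathbf E$ in $Z_Q$ and a mass dipole $Q\mathbf d_0$ in $Z_M$. Moving the origin to the center of mass leaves the electric dipole $(1-Q^2)\mathbf d_0$, in agreement with the area law.

### B. Drift of the inclination

In a neutral EMRI the inclination increases at a rate of order $\eta a\,p^{-11/2}$ [20]. With charges, Eq. (38) gives the leading rate

$$
\dot\iota=\frac{\eta aY^{3/2}\sin\iota}{\sqrt\kappa\,p^{9/2}}\left[\kappa(1+\kappa)\delta^2(1+e^2)-\frac\Lambda3\left(1+\frac{e^2}2\right)\right].\tag{39}
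$$

If only one body is charged, the bracket equals $\delta^2(10+11e^2)/6$. The orbit then tilts away from the spin.

If $q=Q\ne0$, the leading dipole radiation vanishes but absorption remains. The bracket becomes $-\frac13Q^2(1-Q^2)^2(1+e^2/2)$, and the orbit tilts toward the spin.

For small charges, $\Lambda\approx q^2-qQ+Q^2$. The charge-induced drift of a circular orbit is then toward alignment when $5q^2-11qQ+5Q^2<0$, that is,

$$
\frac{11-\sqrt{21}}{10}<\frac qQ<\frac{11+\sqrt{21}}{10}.\tag{40}
$$

### C. Frequency evolution

For a prograde circular equatorial orbit, Eqs. (5) and (13) give the orbital frequency

$$
\Omega^2\simeq\frac\kappa{p^3}\left[1+\frac{3qQ-2W}{2p}-\sigma\right].
$$

The second line of Eq. (18) shows that there is no $\zeta$ term. The 1PN term agrees with the test-mass limit of Eq. (31) of Ref. [8], whose harmonic radius is $p-1$. With $X=\kappa^{-1/3}\Omega^{2/3}$, Eq. (36) becomes

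$$
\begin{aligned}
\frac{\dot\Omega}{2\eta\Omega^3}\simeq{}&\delta^2\left[1-\left(1+\frac32\kappa+\frac43W\right)X+\left(2\pi-4a\frac{1+\kappa}\kappa\right)\Omega+4a^2X^2\right]\\
&+\frac{\kappa X}5\left(48+12q^2-2q\delta\right)-\frac{a\Lambda\Omega}{\kappa^2}.
\end{aligned}\tag{41}
$$

Retrograde orbits follow from $a\to-a$. With $v=\Omega^{1/3}$, the part of the right-hand side that is quadratic in the charges is

$$
\delta^2-\tfrac12(q^2+2qQ+5Q^2)\,v^2+\left[(2\pi-8a)\delta^2-a(q^2-qQ+Q^2)\right]v^3+O(v^4).\tag{42}
$$

The spin terms are not small. With one charged body they change the dipole term by the fraction $9av^3$, which is about 22% for $a=0.9$ and $v=0.3$.

For $q=Q$, the leading term of Eq. (42) is $-4Q^2v^2$. The model of Ref. [2] gives $-\frac{32}5Q^2v^2$, because it omits the electric quadrupole.

## IV. Conclusion

We derived the adiabatic evolution of $p$, $e$ and $\iota$ for a charged CO around a KN BH, for arbitrary charges, eccentricity and inclination. The equations are complete through 1.5PN order beyond the dipole, and their spin-dependent part is complete through 2PN order. They extend the leading-order model of Ref. [2] and supply the spin terms absent from the PN results of Refs. [5–8]. Horizon absorption enters at the same order as the spin-orbit coupling. It survives when $q=Q$, and it can reverse the direction of the inclination drift.

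We have not computed the spin-independent 2PN term for eccentric orbits. Our expansion is also a weak-field one, so near the plunge the numerical fluxes of Refs. [10,11] remain more accurate when $Q=0$. For $Q\ne0$, Eqs. (35)–(38) provide the weak-field limit for future strong-field calculations.

We have made no parameter estimation. The waveform is even under $(q,Q)\to(-q,-Q)$, so its first derivatives with respect to the charges vanish at $q=Q=0$. A Fisher forecast at that point should therefore use quadratic combinations of the charges, such as those in Eq. (42).
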